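\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tR}{\tilde{R}}

\title{Nekhoroshev estimates for the three-body problem around periodic
orbits by extrapolation of time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give a short proof of the stability theorem of Barbieri and Niederman for
the planar planetary three-body problem near a periodic torus, with their
explicit constants. The proof uses no normal form and no iteration. We average
the non-resonant perturbation over $k$ periods of a perturbed flow and
extrapolate the result to $k=0$. This gives a closed formula for an almost
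conserved function. Its conservation follows from the variation of constants
formula, and its size from the Cauchy inequality. The stability time obtained
is longer than the original one by a factor $2^{m+2}m$, where $m$ is the order
of averaging. We also correct three slips in the printed hypotheses of the
theorem.

\section{Introduction}
Perturbation theory offers two kinds of stability for planetary systems. KAM
theory, first applied to the planar three-body problem by Arnold \cite{Arnold},
gives stability for all time on a Cantor set of initial conditions.
Nekhoroshev's theorem \cite{Nekhoroshev} gives stability on open sets for an
exponentially long time. For convex Hamiltonians, Lochak \cite{Lochak} reduced
the latter theorem to a local statement near the periodic tori of the
unperturbed system. There one averages over a single phase, as Neishtadt did in
\cite{Neishtadt}, and convexity then confines the actions. Concise versions of
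this argument are in \cite{LN} and \cite{Poschel}. They compose a large number
of canonical transformations, which Xue \cite{Xue} replaced by a continuous
family.

Niederman \cite{Niederman} applied Lochak's method to the planetary problem,
and Castan \cite{Castan} estimated the planetary perturbation on complex
domains. Barbieri and Niederman \cite{BN} then sharpened every step of the
iteration in \cite{Poschel}. Their main result, \cite[Theorem 1]{BN}, bounds
the actions and the eccentricities near a mean-motion resonance with explicit
constants.

Changes of variables can be avoided. The closest earlier work is that of
Gelfreich and Vieiro \cite{GV1,GV2}, who prove a Nekhoroshev theorem for maps
by interpolating an orbit with a polynomial in the number of iterates. We
borrow this interpolation from them, together with the use of a complex
parameter to estimate it. Skeel and Hardy \cite{SH} and Moan and Niesen
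\cite{MN} use differences and extrapolation along an orbit to compute the
modified energy of a symplectic integrator. The formal series that we truncate
is classical too. It is the interpolating Hamiltonian of the period map
\cite{BG}, that is, the Magnus expansion \cite{Magnus}. Exponential estimates
for truncated series of this type are proved in \cite{CMS}, and for quantum
systems in \cite{MKS}.

This paper has three aims.
\begin{enumerate}
\item We write the terms of that series as extrapolated time averages of one
scalar function, the non-resonant perturbation. In this form, which we have not
seen used for the purpose, both their algebraic property and their size are
obtained in a few lines (Lemma \ref{lem}).
\item We deduce \cite[Theorem 1]{BN}, with its constants, in the original
variables. The geometric ingredients, convexity and angular momentum, are those
of \cite{Lochak} and \cite{BN}.
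\item We record the corrections that the printed hypotheses need, and the gain
in the stability time.
\end{enumerate}

Section \ref{sec:not} fixes the notation. Section \ref{sec:main} contains the
theorem and its complete proof, and Section \ref{sec:comp} compares it with
earlier ones. The appendix explains the corrections and is not used in the
proof.

\section{Notations}\label{sec:not}
We use canonical variables $z=(I,\vartheta,x,y)$. Each of the four letters has
two components, and the angles $\vartheta_j$ are taken modulo $2\pi$. We write
$|I|=\max_j|I_j|$, and we fix $\rho,\xi\ge0$ and $r,s,u>0$.

\begin{definition}
The norm of a complex tangent vector $v$ is
\[
\|v\|:=\max_{j=1,2}\left\{\frac{|v^{I_j}|}{r},\frac{|v^{\vartheta_j}|}{s},
\frac{|v^{x_j}|}{u},\frac{|v^{y_j}|}{u}\right\}.
\]
Let $\D_0$ be the set of real points with $|I|\le\rho$ and
$x_j^2+y_j^2\le\xi^2$ for $j=1,2$. For $\alpha>0$ we put
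\[
\D_\alpha:=\{z+v:\ z\in\D_0,\ \|v\|<\alpha\}.
\]
This is the domain $\D_{\rho,\alpha r,\alpha s,\xi,\alpha u}$ of \cite{BN}. The
suprema on $\D_\alpha$ of $|G|$ and of $\|X\|$, for a function $G$ and a vector
field $X$, are written $|G|_\alpha$ and $\|X\|_\alpha$.
\end{definition}

\begin{definition}
The vector field of a Hamiltonian $F$ is
$X_F:=(-\partial_\vartheta F,\partial_IF,-\partial_yF,\partial_xF)$, its flow
is $\Phi_F^t$, and $\{G,F\}:=dG(X_F)$. If the flow has period $T$, we set
$\langle G\rangle_F:=\frac1T\int_0^TG\circ\Phi^t_F\,dt$.
\end{definition}

The Cauchy inequality for $\zeta\mapsto G(z+\zeta X_F(z))$ gives the standard
bound (see \cite{Fasso})
\begin{equation}\label{cauchy}
|\{G,F\}|_\alpha\le\sigma^{-1}\|X_F\|_\alpha\,|G|_{\alpha+\sigma}.
\end{equation}

\section{The planar planetary three-body problem}\label{sec:main}
\subsection{Hamiltonian setting}
We describe the two planets by their Poincar\'e variables
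$(\Lambda_j,\vartheta_j,x_j,y_j)$; see \cite[Section 3.1]{BN}. The
eccentricities $e_j$ are given by
$x_j^2+y_j^2=2\Lambda_j\bigl(1-\sqrt{1-e_j^2}\bigr)$, and the angular momentum
\begin{equation}\label{am}
\N=\sum_{j=1}^2\Lambda_j\sqrt{1-e_j^2}
=\Lambda_1+\Lambda_2-\frac12\sum_{j=1}^2(x_j^2+y_j^2)
\end{equation}
is a first integral. With $I_j:=\Lambda_j-\Lambda_j^0$, the Hamiltonian is
\[
H=H_K(I)+\varepsilon H_P(I,\vartheta,x,y),\qquad
H_K(I)=-\sum_{j=1}^2\frac{c_j}{(\Lambda_j^0+I_j)^2},
\]
where the $c_j>0$ depend on the masses. The actions $\Lambda_j^0$ are resonant:
the positive frequencies $\omega_j:=\partial_{I_j}H_K(0)$ have a rational
ratio. So the flow of $h:=\omega_1I_1+\omega_2I_2$ has a period $T>0$. Put
\[
\G:=H_K-H_K(0)-h,\qquad
g_0:=\G+\varepsilon\langle H_P\rangle_h,\qquad
f_0:=\varepsilon H_P-\varepsilon\langle H_P\rangle_h .
\]
After dropping the constant $H_K(0)$, we have
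\begin{equation}\label{split}
H=h+g_0+f_0,\qquad \{g_0,h\}=0,\qquad \langle f_0\rangle_h=0 .
\end{equation}

\subsection{Domains, convexity and initial bounds}\label{sec:bounds}
The standing assumptions are those of \cite{BN}. The Hamiltonian is holomorphic
and bounded on $\D_4$. The real points of $\D_4$ represent pairs of ellipses,
so that $x_j^2+y_j^2<2\Lambda_j$ there. The Hessian of $H_K$ is diagonal and
negative. The constants $0<\kappa\le K$ satisfy
$\min_j|\partial^2_{I_j}H_K|\ge\kappa$ and
$\sum_j|\partial_{I_j}^2H_K|\le K$ for real $|I|<\rho+r$. For such $I$,
Taylor's formula gives
\begin{equation}\label{convex}
\frac\kappa2|I|^2\le-\G(I)\le\frac K2|I|^2 .
\end{equation}
The size of the perturbation is measured by
\begin{gather*}
\eta_0:=\frac{|f_0|_4}{rs}>0,\qquad \Xi_0:=\frac{|f_0|_4}{u^2},\qquad
\gamma_0:=\frac{|g_0-\G|_4}{rs},\qquad \Gamma_0:=\frac{|g_0-\G|_4}{u^2},\\
\delta:=\|X_\G\|_3,\qquad
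\chi_0:=\max\{\eta_0+\gamma_0+\delta,\ \Xi_0+\Gamma_0\}.
\end{gather*}
By the Cauchy inequalities,
\begin{equation}\label{field}
|\partial_{\vartheta_j}f_0|_3\le r\eta_0,\qquad
\|X_{g_0+\nu f_0}\|_3\le\chi_0\quad(0\le\nu\le1).
\end{equation}
The hypotheses of the theorem involve three functions from \cite{BN}. After
collecting terms, they read
\begin{align*}
\upsilon_0(m)&:=\frac{Tm}2\chi_0
 +\Theta_0m\,\frac{\eta_0+\gamma_0+\delta}{\eta_0}+c_0m^2,\\
\Upsilon_0(m)&:=\frac{Tm}2\chi_0
 +\Theta_0m\,\frac{\Xi_0+\Gamma_0}{\Xi_0}+c_0m^2,\\
\zeta_0(m)&:=\frac{Tm}2\max\{\gamma_0+\delta,\Gamma_0\}+\Theta_0m,
\end{align*}
where $\Theta_0:=\frac T2\max\{\eta_0,\Xi_0\}$ and
\[
c_0:=T^2(\eta_0+\Xi_0)\chi_0
+T\Theta_0(2\eta_0+2\gamma_0+\delta+2\Xi_0+2\Gamma_0).
\]
Our proof uses only the evident inequalities
\begin{equation}\label{q}
q:=mT\chi_0\le\min\{2\upsilon_0(m),\,2\zeta_0(m)\}.
\end{equation}

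\subsection{Stability near a periodic torus}
\begin{theorem}[Stability of the planetary system]\label{main}
Let $m\ge1$ be an integer and let $p,q_1,q_2\in\,]0,2/3[$ satisfy
\[
2\upsilon_0(m)<q_1,\qquad 2\Upsilon_0(m)<q_2,\qquad 2\zeta_0(m)<p .
\]
For $R,\xi_0\ge0$ define
\begin{gather*}
\Delta_1:=\frac{T\eta_0}2\,\frac{1-q_1^m}{1-q_1}\,r,\qquad
\Delta_2:=\frac{T\Xi_0}2\,\frac{1-q_2^m}{1-q_2}\,u,\qquad
\tR:=R+\Delta_1,\\
E:=\Bigl(p\,\frac{1-p^m}{1-p}+2p^m\Bigr)|f_0|_3+2|g_0-\G|_3,\qquad
C_2:=r(\omega_1+\omega_2)\eta_0,\\
C_1(R):=\frac\kappa2\Bigl\{\Bigl[\rho+r-\Bigl(\frac K\kappa+1\Bigr)\tR\Bigr]^2
-\Bigl(\frac K\kappa\tR\Bigr)^2\Bigr\}-E,\\
\N^-:=\Lambda_1^0+\Lambda_2^0-2R-\xi_0^2 .
\end{gather*}
Assume that $\tR\le\rho+r$, that $C_1(R)>0$, and that
\begin{equation}\label{hyp}
\xi+u-\Delta_2\ge
\sqrt{2\bigl(\Lambda_1^0+\Lambda_2^0+2(\rho+r+\Delta_1)-\N^-\bigr)} .
\end{equation}
Then every real solution with
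\begin{equation}\label{init}
|I(0)|\le R,\qquad x_j(0)^2+y_j(0)^2\le\xi_0^2\quad(j=1,2)
\end{equation}
stays in $\D_1$ for
\[
|t|<\bar t:=\frac{C_1(R)}{C_2}\,q_1^{-m}.
\]
For these times and $j=1,2$,
\begin{gather*}
|I(t)-I(0)|\le R_f(t):=\frac K\kappa\tR
+\sqrt{\Bigl(\frac K\kappa\tR\Bigr)^2+a(t)}+\Delta_1,\\
e_j(t)<\bar e_j(t):=
\sqrt{1-\left(\frac{\N^--\Lambda^0_{3-j}-R_f(t)}{\Lambda_j^0+R_f(t)}\right)^2}<1,
\end{gather*}
where $a(t):=\frac2\kappa\bigl(E+C_2q_1^m|t|\bigr)$.
\end{theorem}

\begin{remark}
This is Theorem 1 of the arXiv text of \cite{BN}, with three slips corrected.
Each correction is the reading that the proof given there uses.
\begin{enumerate}
\item[(a)] The outer factor $2$ under the root in \eqref{hyp} is missing from
the printed statement. It comes from \eqref{am}, and it does appear in the
proof in \cite[Section 3.3.2]{BN}.
\item[(b)] In \cite{BN}, $\N^-$ is expressed through the largest initial
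eccentricities. Their formula is printed with $\Lambda_1^0$ for both planets.
With $\Lambda_j^0$ for planet $j$, it gives the value above.
\item[(c)] The inequality $\tR\le\rho+r$ is treated there as a consequence of
$C_1(R)>0$. But $C_1(R)>0$ also holds for all large $R$, when the initial point
need not even lie in $\D_1$.
\end{enumerate}
The appendix shows that the assumptions of Section \ref{sec:bounds} do not imply
the theorem without (a) and (b). These two points do not affect the actions:
even if \eqref{hyp} is dropped, we prove $|I(t)-I(0)|\le R_f(t)$ for as long as
the solution stays in $\D_1$. The further printed condition
$\xi+u-\Delta_2>\xi_0$ follows from \eqref{hyp}.
\end{remark}

We treat the actions first and the eccentricities afterwards. The two
intermediate theorems hold for every $m\ge1$, with no smallness assumption on
$q=mT\chi_0$.

\subsubsection{Confinement of the actions}
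\begin{theorem}[Stability of the actions]\label{actions}
If a real solution with $|I(0)|\le R$ stays in $\D_1$ between the times $0$ and
$t$, then $|I(t)|\le R_*(t)$, where
\[
R_*(t)^2:=\frac K\kappa R^2+\frac2\kappa\left(2|g_0-\G|_3
+|f_0|_3\sum_{j=1}^{m-1}q^j+\frac{|f_0|_3}{2mT}\,q^m|t|\right).
\]
\end{theorem}

The proof rests on one lemma, which takes the place of the resonant normal
form.

\begin{lemma}[Almost conserved function]\label{lem}
There is a holomorphic function $F$ on $\D_3$, real at real points, such that
\[
|F-g_0|_1\le\frac{|f_0|_3}2\sum_{j=1}^{m-1}q^j,\qquad
|\{F,H\}|_1\le\frac{|f_0|_3}{2mT}\,q^m .
\]
\end{lemma}

\begin{proof}
For $\mu\in\mathbb C$ and $\nu\in[0,1]$ put
\[
H_{\mu,\nu}:=h+\mu(g_0+\nu f_0),\qquad U^tG:=G\circ\Phi^t_{H_{\mu,\nu}} .
\]
At $\mu=0$ the flow is a real translation of the angles, which preserves
$\D_3$. So if $G$ is holomorphic on $\D_3$, then $U^tG$ is holomorphic in
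$(z,\mu)$ near $\D_3\times\{0\}$ and smooth in $(t,\nu)$. Its Taylor
coefficients in $\mu$ are holomorphic on all of $\D_3$. Steps 1 and 2 concern
these Taylor series.

\medskip\noindent
\emph{Step 1: definition of $F$.} For an integer $k\ge1$, consider the average
of $f_0$ over $k$ periods,
\[
A(k):=\frac1{kT}\int_0^{kT}U^tf_0\,dt=\sum_{j\ge0}\mu^jA_j(k).
\]
Since $\Phi_h^T$ is the identity, the operator $W:=U^T-\mathrm{id}$ raises the
order in $\mu$ by at least one. The binomial formula gives
\[
U^{kT}=\sum_{i\ge0}\binom ki W^i,\qquad
A(k)=\frac1k\sum_{l=0}^{k-1}U^{lT}A(1)
=\sum_{i\ge0}\frac1k\binom k{i+1}W^iA(1).
\]
At each order in $\mu$ both expressions are polynomials in $k$. We may
therefore evaluate them at $k=0$, where the first becomes the identity.

Now $\frac1k\binom k{i+1}$ has degree $i$, and $W^iA(1)=O(\mu^{i+1})$ because
$\langle f_0\rangle_h=0$. Hence $A_0=0$, and for $j\ge1$ the polynomial $A_j$
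has degree less than $j$. Its $j$-th finite difference vanishes, which means
that
\begin{equation}\label{extra}
A_j(0)=\sum_{k=1}^j(-1)^{k-1}\binom jkA_j(k).
\end{equation}
We define
\begin{equation}\label{defF}
F_0:=g_0,\qquad F_j:=\int_0^1A_j(0)\,d\nu\quad(j\ge1),\qquad
F:=\sum_{j=0}^{m-1}F_j .
\end{equation}
These functions are real at real points.

\medskip\noindent
\emph{Step 2: the derivative of $F$.} Let $G:=H_{\mu,1}$, which does not depend
on $\nu$. We apply the variation of constants formula, and then the fact that
$U^t$ preserves Poisson brackets:
\[
\partial_\nu U^{kT}G=\mu\int_0^{kT}U^t\{U^{kT-t}G,f_0\}\,dt
=\mu kT\,\{U^{kT}G,A(k)\}.
\]
At $\nu=1$ we have $U^{kT}G=G$, by conservation of energy. At $\nu=0$ we have
$U^{kT}=\exp(\mu kT\{\cdot,g_0\})$, because the flows of $h$ and $g_0$ commute.
Integration in $\nu$ therefore gives
\[
\frac{G-\exp(\mu kT\{\cdot,g_0\})\,G}{\mu kT}
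=\int_0^1\{U^{kT}G,A(k)\}\,d\nu .
\]
At each order in $\mu$, the two sides are polynomials in $k$ that agree for all
integers $k\ge1$. So they agree at $k=0$, and
$-\{G,g_0\}=\{G,\int_0^1A(0)\,d\nu\}$. With $V:=g_0+f_0$, this says that
\[
\Bigl\{\sum_{j\ge0}\mu^jF_j,\ h+\mu V\Bigr\}=0
\]
as a formal series. Thus $\{F_0,h\}=0$ and $\{F_{j+1},h\}=-\{F_j,V\}$ for
$j\ge0$. Summing, we get
\begin{equation}\label{tele}
\{F,H\}=\{F_{m-1},V\}.
\end{equation}

\medskip\noindent
\emph{Step 3: estimates.} Let $1\le j\le m-1$, $\sigma:=2j/m$,
$z\in\D_{3-\sigma}$ and $t>0$. The field $X_h$ is constant. So, by
\eqref{field}, the orbit of $z$ under $H_{\mu,\nu}$ moves away from its orbit
under $h$ at speed at most $|\mu|\chi_0$ while it is in $\D_3$. It therefore
stays in $\D_3$ up to time $t$ for every complex $\mu$ with
$|\mu|<\sigma/(t\chi_0)$. On this disc $U^tf_0(z)$ is holomorphic in $\mu$ and
bounded by $|f_0|_3$. By the Cauchy inequality, its $j$-th Taylor coefficient
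is at most $(t\chi_0/\sigma)^j|f_0|_3$ in modulus. Averaging over
$0<t<kT$, we find for $1\le k\le j$
\[
|A_j(k)|_{3-\sigma}\le\frac{(kT\chi_0/\sigma)^j}{j+1}|f_0|_3
\le\frac{(q/2)^j}{j+1}|f_0|_3 .
\]
The binomial coefficients in \eqref{extra} add up to less than $2^j$, so
\begin{equation}\label{Fj}
|F_j|_{3-2j/m}\le\frac{q^j}{j+1}|f_0|_3 .
\end{equation}
Summation over $j$ proves the first inequality of the lemma. For $m\ge2$, the
second follows from \eqref{tele}, \eqref{cauchy} and \eqref{Fj}:
\[
|\{F,H\}|_1\le\frac{m\chi_0}2\,|F_{m-1}|_{1+2/m}
\le\frac{\chi_0}2\,q^{m-1}|f_0|_3=\frac{|f_0|_3}{2mT}\,q^m .
\]
For $m=1$ the same bound holds, because $\{F_0,V\}=-\{f_0,V\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{actions}]
Along the solution, $F$ changes by at most $|t|\,|\{F,H\}|_1$. Hence, by
\eqref{convex},
\[
\frac\kappa2|I(t)|^2\le-\G(I(t))
\le\frac K2R^2+2|F-\G|_1+|t|\,|\{F,H\}|_1 .
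\]
Since $|F-\G|_1\le|F-g_0|_1+|g_0-\G|_3$, Lemma \ref{lem} bounds the right-hand
side by $\frac\kappa2R_*(t)^2$.
\end{proof}

\subsubsection{Confinement of the eccentricities}
\begin{theorem}[Stability of the eccentricities]\label{ecc}
Suppose that the time $t$ satisfies
\begin{equation}\label{inside}
R_*(t)<\rho+r,\qquad
2\bigl(\Lambda_1^0+\Lambda_2^0+2R_*(t)-\N^-\bigr)<(\xi+u)^2 .
\end{equation}
Then every real solution satisfying \eqref{init} stays in $\D_1$ between the
times $0$ and $t$, and
\begin{equation}\label{ebound}
\sqrt{1-e_j(t)^2}\ge\frac{\N^--\Lambda^0_{3-j}-R_*(t)}{\Lambda_j^0+R_*(t)}
\qquad(j=1,2).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{am} and \eqref{init}, the conserved quantity $\N$ is at least $\N^-$.
Consider the real set
\[
\mathcal K:=\Bigl\{|I|\le R_*(t),\quad\sum_j(x_j^2+y_j^2)\le
2\bigl(\Lambda_1^0+\Lambda_2^0+2R_*(t)-\N^-\bigr)\Bigr\}.
\]
It contains the initial point, and by \eqref{inside} it is a compact subset of
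the open set $\D_1$. The function $R_*$ increases with $|t|$. So Theorem
\ref{actions} and \eqref{am} show that, up to time $t$, the solution lies in
$\mathcal K$ for as long as it lies in $\D_1$. Hence it cannot leave $\D_1$.
Finally, \eqref{am} gives
$\Lambda_j\sqrt{1-e_j^2}\ge\N^--\Lambda_{3-j}$, and $|I(t)|\le R_*(t)$ then
gives \eqref{ebound}.
\end{proof}

\subsubsection{Proof of the main theorem}
It remains to compare constants. By \eqref{q} we have $q<p$ and $q<q_1$. Along
the flow of $h$, the function $f_0$ has mean zero, and by \eqref{field} its
derivative is bounded by $C_2$ on $\D_3$. Therefore
\begin{equation}\label{fC}
|f_0|_3=\Bigl|\frac1T\int_0^T(f_0-f_0\circ\Phi_h^t)\,dt\Bigr|_3
\le\frac{TC_2}2 .
\end{equation}
A term by term comparison now gives
$R_*(t)^2\le(K\tR/\kappa)^2+a(t)$, and so
\begin{equation}\label{RR}
R+R_*(t)<R_f(t).
\end{equation}
With Theorem \ref{actions}, this proves $|I(t)-I(0)|\le R_f(t)$ for as long as
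the solution stays in $\D_1$.

The condition $|t|<\bar t$ is equivalent to
\[
\Bigl(\frac K\kappa\tR\Bigr)^2+a(t)<\Bigl[\rho+r-\tR-\frac K\kappa\tR\Bigr]^2 .
\]
The quantity in square brackets then has modulus greater than $K\tR/\kappa$.
It is at least $-K\tR/\kappa$, because $\tR\le\rho+r$, so it is positive.
Taking square roots, we obtain $R_f(t)<\rho+r$. Together with \eqref{RR} and
\eqref{hyp}, this gives \eqref{inside}. By Theorem \ref{ecc}, the solution
stays in $\D_1$ for $|t|<\bar t$.

We turn to the eccentricities. The real points of $\D_1$ represent ellipses, so
$(\xi+u)^2\le2(\Lambda_j^0-\rho-r)$. Combined with \eqref{hyp}, this yields
$\N^--\Lambda^0_{3-j}\ge3(\rho+r)>R_f(t)$. Hence \eqref{ebound} and \eqref{RR}
give
\[
\sqrt{1-e_j(t)^2}>\frac{\N^--\Lambda^0_{3-j}-R_f(t)}{\Lambda_j^0+R_f(t)}>0,
\]
that is, $e_j(t)<\bar e_j(t)<1$. This proves Theorem \ref{main}.\qed

\section{Comparison with earlier proofs}\label{sec:comp}
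\subsection{The constants}
Since $\Xi_0/\eta_0=rs/u^2$ and $\Gamma_0=\gamma_0\,rs/u^2$, the second term of
$\upsilon_0(m)$ is at least as large as the first. The hypotheses therefore
give $q<q_1/2$, and by \eqref{fC}
\[
\frac{|f_0|_3}{2mT}\,q^m\le\frac{C_2}{2^{m+2}m}\,q_1^m .
\]
So the proof above establishes Theorem \ref{main} with $C_2$ replaced by
$C_2/(2^{m+2}m)$ in both $\bar t$ and $a(t)$. For $m=18$, one of the values
used in \cite{BN} for the $5:2$ resonance, the time is multiplied by about
$1.9\times10^7$. The hypothesis on $\Upsilon_0$ was never used.

\subsection{The arguments}
The proof in \cite{BN} follows six norms through $m$ canonical transformations.
At each step it bounds an $8\times8$ Jacobian matrix and a Lie bracket. At the
end it inverts the composed map and returns to the original variables. The
proofs in \cite{LN,Poschel} are lighter, but they also need an iterative lemma,
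an induction on shrinking domains and control of the composed map. None of
these steps occurs above. Each $F_j$ is given by \eqref{extra} and \eqref{defF}
and is estimated independently of the others.

The method of \cite{GV1} also stays in the original variables, but it
interpolates the orbit itself. This produces a vector field that is not
Hamiltonian. One has to correct it to a Hamiltonian field, compare its flow
with the map, and identify the leading part of its Hamiltonian. Extrapolating
the scalar $A(k)$ gives the almost conserved function at once. It also makes
the errors proportional to $f_0$ rather than to the distance of the period map
from the identity, as the constants $E$ and $C_2$ require. Unlike the
estimates in \cite{CMS,MKS}, ours do not expand $F_j$ into words or nested
brackets.

Lemma \ref{lem} uses only \eqref{split} and the bound $\chi_0$. It holds with
the same constants for any number of degrees of freedom, and with a separate
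analyticity width for each variable.

\appendix
\section{On the corrections (a) and (b)}
We give a model that has all the properties assumed in Section \ref{sec:bounds}
and conserves $\N$, but for which the theorem fails if either correction is
omitted. Keep $H_K$, with $\omega_1\ne\omega_2$ and $\Lambda_2^0<\Lambda_1^0$,
and take
\[
H_P=x_1x_2+y_1y_2+\cos(\vartheta_1-\vartheta_2).
\]
This is not the Newtonian perturbation, although its quadratic part is the
coupling term of Laplace--Lagrange secular theory. The variables
$w_j=x_j+iy_j$ obey $\dot w_j=i\varepsilon w_{3-j}$. The solution with
$w(0)=(c,-ic)$, $c>0$, has $x_1=\sqrt2\,c$ at time $t=\pi/(4\varepsilon)$.

Fix a small $\xi_0>0$, and then $c<\xi_0$ and $\xi$ such that
\[
(1+\Lambda_2^0/\Lambda_1^0)\,\xi_0^2<\xi^2<2c^2 .
\]
Choose $m=3$, $s=1$, $r=u^2=\varepsilon^{1/3}$, $\rho=R=\varepsilon$ and
$p=q_1=q_2=\varepsilon^{1/4}$, and let $\varepsilon\to0$. Then
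$\eta_0,\Xi_0,\gamma_0,\Gamma_0$ are of order $\varepsilon^{2/3}$, and $\delta$,
$\upsilon_0(3)$, $\Upsilon_0(3)$, $\zeta_0(3)$ are $O(\varepsilon^{1/3})$.
Moreover $\tR=O(\varepsilon)$, $C_1(R)$ is positive and of order
$\varepsilon^{2/3}$, and $C_2$ is of order $\varepsilon$. So the hypotheses
other than \eqref{hyp} hold, and $\bar t$ is of order $\varepsilon^{-13/12}$.
The solution above thus reaches $x_1=\sqrt2\,c>\xi+u$, and leaves $\D_1$,
before time $\bar t$.

The left-hand side of \eqref{hyp} tends to $\xi$. If (a) is omitted, the square
of the right-hand side has a limit at most $\xi_0^2$, with or without (b). If
only (b) is omitted, that limit is $(1+\Lambda_2^0/\Lambda_1^0)\,\xi_0^2$. In
each case the uncorrected condition holds for small $\varepsilon$, while the
conclusion fails.

\end{document}
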